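\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\oVV}{{\overline{\mathbb V}}}
\newcommand{\pVV}{\partial\mathbb V}
\newcommand{\oE}{{\overline E}}
\newcommand{\cM}{\mathcal M}

\begin{document}

\centerline{\Large Hidden temperature in the KMP model from one double integral}
\vspace{6mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
De Masi, Ferrari and Gabrielli proved that the boundary driven Kipnis Marchioro
Presutti (KMP) process on a finite graph preserves mixtures of independent
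exponential laws, and that the random means evolve as an opinion model. In
particular the stationary state is such a mixture. We give a short proof. It
consists in integrating $(1+s\lambda)^{-2}$ over a rectangle in the two possible
orders: one order gives the Laplace transform of a KMP update, and the other that
of an opinion update. No enlarged process, dual particle system or moment problem
is involved, and the boundary needs no computation. The same integral gives the
result for the discrete KMP process.

\section{Introduction}

A system in contact with reservoirs at different temperatures settles in a
stationary non equilibrium state (SNS), which is usually not a product measure
and can seldom be described. A standard example is the model of heat conduction of
Kipnis, Marchioro and Presutti \cite{KMP}, where neighboring oscillators pool
their energies at random times and split the total uniformly.

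The large deviation functional of the one dimensional SNS, found in \cite{BGL},
is an infimum over an auxiliary temperature profile. This suggests that the
energies are independent exponentials with random means, and Bertini, De Sole,
Gabrielli, Jona-Lasinio and Landim \cite{BDGJL} verified it for one oscillator.
De Masi, Ferrari and Gabrielli \cite{DFG} proved it on general graphs and found
the Markov dynamics of the means. Their main result is Theorem \ref{main} below.

We know two proofs of this theorem. The one in \cite{DFG} constructs a joint
process $(X,T)$, in which an equilibrium KMP process $X$ drives the temperatures
$T$. One checks that $(X_iT_i)_i$ is a KMP process, and then that $X(t)$ and
$T(t)$ stay independent while $T$ follows the opinion model. This last step uses
either the independence of the ratios $X_i/(X_i+X_j)$ along the trajectory, or
two changes of variables, one for the bulk and one for the boundary. Giardin\`a,
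Redig and van Tol \cite[Section 2]{GRT} expressed the result as an intertwining
and extended it to gamma laws. In the bulk they compose two dualities with the
discrete KMP process and identify the laws by their moments, and for the
reservoirs they make a further moment computation. Intertwinings on polynomials
have since been used to study spectral gaps \cite{KQS,CQS}. For the related
harmonic models there is a proof based on a sitewise decomposition of the
generator \cite{vT}.

In this note we compare the two dynamics after a single update. Let $s(v)$ and
$\lambda(u)$ be nonnegative affine functions on $[0,1]$ and consider
\[
  \int_0^1\!\!\int_0^1\frac{du\,dv}{\bigl(1+s(v)\lambda(u)\bigr)^2}.
\]
If we integrate out $v$, the remaining variable $u$ is the fraction of energy in
a KMP update. If we integrate out $u$, the remaining variable $v$ is the weight
in an opinion update. This is the only computation behind the propagation of
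mixtures. To keep the proof complete we also show that the invariant measures
exist and are unique, with one argument covering uniqueness for both processes.

The ingredients have the following origins. The opinion model is from \cite{DFG}
and the intertwining formulation is from \cite{GRT}. The one update identity,
Proposition \ref{one}, is implicit in both papers; our contribution is its proof
by the double integral. Laplace transforms were used for one oscillator in
\cite[Section 2.4]{BDGJL}, where the left member of \eqref{key} appears with
$\lambda_j=0$, and the action of a KMP update on exponential test functions is
also noted in \cite{GRT}. The elementary formula \eqref{feyn} is Feynman's rule
for combining denominators \cite{F}. It is a simple case of the Markov--Krein
identity, an analytic counterpart of the beta--gamma independence used in
\cite{DFG}; see \cite{TVY}. Chamayou and Letac \cite{CL} used formulas of this
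type for random stochastic matrices. The uniqueness argument is the usual one for
random affine maps, see \cite{DF}.

Section \ref{results} contains the statements and closes with a plan of the
proofs.

\section{Definitions and results}\label{results}

The setting is that of \cite{DFG}. Let $(\oVV,\oE)$ be a finite simple graph,
whose vertices are divided into an internal set $\VV$ and a boundary $\pVV$. No
edge joins two boundary vertices. Each edge is listed once, as $ij$ with
$i\in\VV$, and it is a \emph{boundary edge} if $j\in\pVV$. A temperature
$T_j\ge0$ is given at each $j\in\pVV$. We write $\R_+=[0,\infty)$, and the
exponential law with mean $0$ is $\delta_0$.

Edges ring according to independent rate one Poisson processes. Each ring carries
two fresh independent marks: $U$, uniform in $[0,1]$, and $B$, exponential with
mean $1$.

\begin{definition}[KMP process and opinion model]
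The \emph{KMP process} $\zeta(t)$ and the \emph{opinion model} $O(t)$ take values
in $\R_+^{\oVV}$. A ring of $ij$ changes only the coordinates $i$ and $j$, by the
\emph{exchange}
\begin{align}
 (\zeta_i,\zeta_j)&\longmapsto
   \bigl(U(\zeta_i+\zeta_j),\ (1-U)(\zeta_i+\zeta_j)\bigr),\label{exz}\\
 (O_i,O_j)&\longmapsto
   \bigl(UO_i+(1-U)O_j,\ UO_i+(1-U)O_j\bigr).\label{exo}
\end{align}
If $j\in\pVV$, the exchange is immediately followed by the \emph{reset}
\begin{equation}\label{reset}
  \zeta_j\longmapsto T_jB,\qquad\qquad O_j\longmapsto T_j .
\end{equation}
Let $P_{ij}$ and $Q_{ij}$ be the Markov kernels of the complete update of $\zeta$
and of $O$. The generators are
\begin{equation}\label{gen}
  L^\zeta=\sum_{ij\in\oE}(P_{ij}-I),\qquad\qquad L^O=\sum_{ij\in\oE}(Q_{ij}-I).
\end{equation}
\end{definition}

\begin{remark*}[Boundary opinions]
In \cite{DFG} the opinion model starts with $O_j=T_j$ on $\pVV$. These values are
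then kept forever, and the two definitions agree. The reset allows us to treat
arbitrary initial values as well.
\end{remark*}

\begin{definition}[Mixtures]
For $s\in\R_+^{\oVV}$ let $\Lambda(s,\cdot)$ be the law of $(s_iX_i)_{i\in\oVV}$,
where the $X_i$ are independent exponentials with mean $1$. We call $\cM$ the set
of measures
\[
  \nu\Lambda=\int\nu(ds)\,\Lambda(s,\cdot),
\]
where the \emph{parameter measure} $\nu$ is any probability on $\R_+^{\oVV}$.
\end{definition}

Kernels are composed from left to right. Thus the first proposition says that
sampling the energies and then updating them has the same effect as updating the
means and then sampling.

\begin{proposition}[One update]\label{one}
For every edge $ij\in\oE$ we have $\Lambda P_{ij}=Q_{ij}\Lambda$.
\end{proposition}

For the statements about invariant measures we assume that
\begin{equation}\label{conn}
  \text{every connected component of the graph contains a boundary edge.}
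\end{equation}
This is necessary for uniqueness, because a component without boundary edges
conserves its energy.

\begin{proposition}[Invariant measures]\label{erg}
Assume \eqref{conn}. The opinion model has an invariant probability $\nu^O$. For
each of the two processes, any invariant probability is the weak limit of the law
at time $t$ as $t\to\infty$, whatever the initial law, and is therefore unique.
\end{proposition}

The following is the main theorem of \cite{DFG}, Theorem 2.3 there.

\begin{theorem}[De Masi, Ferrari and Gabrielli]\label{main}\

\noindent 1) If $\zeta(0)$ has law $\nu\Lambda\in\cM$, then for all $t\ge0$ the
law of $\zeta(t)$ is $\mu^\zeta_t=\nu_t\Lambda\in\cM$, where
$\nu_t=\nu e^{tL^O}$.

\smallskip
\noindent 2) Under \eqref{conn}, the unique invariant probability of the KMP
process is $\mu^\zeta=\nu^O\Lambda$.

\smallskip
\noindent 3) For every $k\in\N_0^{\oVV}$, the measures in 1) and 2) satisfy
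\begin{align}
  \int\mu^\zeta_t(d\zeta)\prod_{i\in\oVV}\zeta_i^{k_i}
     &=\int\nu_t(ds)\prod_{i\in\oVV}k_i!\,s_i^{k_i},\label{momt}\\
  \int\mu^\zeta(d\zeta)\prod_{i\in\oVV}\zeta_i^{k_i}
     &=\int\nu^O(ds)\prod_{i\in\oVV}k_i!\,s_i^{k_i}.\label{mom}
\end{align}
If \eqref{conn} holds and $\nu$ has finite moments of order $|k|=\sum_ik_i$, then
\eqref{momt} converges to \eqref{mom} as $t\to\infty$.
\end{theorem}

The two propositions and the theorem are proved, in this order, in Section
\ref{proofs}. Section \ref{discrete} treats the discrete KMP process.

\section{Proofs}\label{proofs}

We quote two textbook facts. A probability on $\R_+^d$ is determined by its
Laplace transform \cite[Chapter 5]{K}. A Feller process on a compact metric space
has an invariant probability \cite[Proposition I.1.8]{L}.

\subsection{Proof of Proposition \ref{one}}

The reset \eqref{reset} of $\zeta_j$ turns $\Lambda(s,\cdot)$ into
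$\Lambda(s',\cdot)$, where $s'$ is $s$ with $s_j$ replaced by $T_j$. This is the
reset of the opinion model, so it suffices to prove the identity for the
exchanges \eqref{exz} and \eqref{exo}.

Fix $s$. Under both laws to be compared, the coordinates $\ell\ne i,j$ are
independent exponentials with means $s_\ell$, independent of the pair of
coordinates $i,j$. Hence we only need to compare the Laplace transforms of this
pair, at $\lambda_i,\lambda_j\ge0$. Put
\[
  \lambda(u):=u\lambda_i+(1-u)\lambda_j,\qquad s(v):=vs_i+(1-v)s_j .
\]
Apply the formula
\begin{equation}\label{feyn}
  \int_0^1\frac{dw}{\bigl(wa+(1-w)b\bigr)^2}=\frac1{ab},\qquad a,b>0,
\end{equation}
to the middle member below, once in the variable $v$ and once in the variable
$u$. We get
\begin{equation}\label{key}
  \int_0^1\!\frac{du}{(1+s_i\lambda(u))(1+s_j\lambda(u))}
  =\int_0^1\!\!\int_0^1\!\frac{du\,dv}{(1+s(v)\lambda(u))^2}
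  =\int_0^1\!\frac{dv}{(1+s(v)\lambda_i)(1+s(v)\lambda_j)}.
\end{equation}
An exponential with mean $c$ has Laplace transform $1/(1+c\lambda)$. The exchange
\eqref{exz} turns $\lambda_i\zeta_i+\lambda_j\zeta_j$ into
$\lambda(U)(\zeta_i+\zeta_j)$, so the left member of \eqref{key} is the transform
of the pair when we sample first and then exchange. The exchange \eqref{exo}
turns both means into $s(U)$, so the right member is the transform when we
exchange first and then sample. \qed

\subsection{Proof of Proposition \ref{erg}}

The kernels $Q_{ij}$ preserve continuous functions and the cube
$[0,\max_jT_j]^{\oVV}$. The opinion model is thus a Feller process on this cube,
and $\nu^O$ exists.

Let $Y$ be either of the two processes. The updates are affine, so
$Y(t)=A(t)Y(0)+b(t)$, where the matrix $A(t)$ and the vector $b(t)$ have
nonnegative entries and depend only on the rings and marks. The vector
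$A(t)\mathbf 1$ is the same process with all $T_j=0$, started from
$\mathbf 1=(1,\dots,1)$. Since $\EE U=\frac12$, in both cases its mean $m(t)$
solves
\[
  \dot m_i=\tfrac12\sum_{\ell\sim i}(m_\ell-m_i)\quad(i\in\VV),\qquad
  \dot m_j=-\deg(j)\,m_j\quad(j\in\pVV),\qquad m(0)=\mathbf 1 .
\]
These are the equations for the survival probability of a random walk that jumps
from an internal vertex to each neighbor at rate $\frac12$, stops at the
boundary, and is killed at $j\in\pVV$ at rate $\deg(j)$. The graph is finite and
satisfies \eqref{conn}, so $m(t)\to0$. As its entries are nonnegative,
$A(t)\to0$ in probability.

Now let $Y'$ start from an invariant probability $\pi$ and use the same rings and
marks as $Y$. Then $Y'(t)$ has law $\pi$ for all $t$, and
$Y(t)-Y'(t)=A(t)\bigl(Y(0)-Y'(0)\bigr)\to0$ in probability. Therefore $Y(t)$
converges in law to $\pi$. \qed

\subsection{Proof of Theorem \ref{main}}

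1) Summing Proposition \ref{one} over the edges gives
$\Lambda L^\zeta=L^O\Lambda$. These are bounded operators on the bounded
measurable functions, so
\[
  \Lambda e^{tL^\zeta}=\sum_{n\ge0}\frac{t^n}{n!}\,\Lambda(L^\zeta)^n
  =\sum_{n\ge0}\frac{t^n}{n!}\,(L^O)^n\Lambda=e^{tL^O}\Lambda .
\]
Integrating against $\nu$ we obtain $\mu^\zeta_t=\nu_t\Lambda$.

\smallskip\noindent
2) By 1), the measure $\nu^O\Lambda$ is invariant. By Proposition \ref{erg} there
is no other.

\smallskip\noindent
3) Since $\EE(s_iX_i)^{k_i}=k_i!\,s_i^{k_i}$, items 1) and 2) give \eqref{momt}
and \eqref{mom}, as identities in $[0,\infty]$. For the limit, note that no
opinion ever exceeds $M:=\max\{\max_iO_i(0),\max_jT_j\}$. The variables
$\prod_iO_i(t)^{k_i}$ converge in law by Proposition \ref{erg}, and they are
dominated by the integrable variable $M^{|k|}$. Hence their means converge to
$\int\nu^O(ds)\prod_is_i^{k_i}$. \qed

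\section{Discrete boundary driven KMP process}\label{discrete}

The discrete process $K(t)$ takes values in $\N_0^{\oVV}$. At a ring of $ij$, the
pair $(K_i,K_j)$ is replaced by a pair $(K_i',K_j')$ chosen uniformly among those
with the same sum. If $j\in\pVV$, the coordinate $j$ is then reset to a fresh
geometric variable on $\N_0$ with mean $T_j$. Let $\Gamma(s,\cdot)$ be the
product of the geometric laws with means $s_i$.

The invariance statement below is \cite[Theorem 5.1]{DFG}, obtained there by
coupling the discrete and continuous processes. For the propagation of mixtures
see also \cite{GRT}. Both follow from \eqref{key}.

\begin{theorem}
If $K(0)$ has law $\nu\Gamma$, then $K(t)$ has law $\nu e^{tL^O}\Gamma$. In
particular, under \eqref{conn}, the measure $\nu^O\Gamma$ is invariant.
\end{theorem}

\begin{proof}
Take $\lambda,\lambda_i,\lambda_j\in[0,1]$. A geometric variable $G$ with mean
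$c$ satisfies $\EE(1-\lambda)^G=1/(1+c\lambda)$. A binomial variable with
parameters $n$ and $U$ is uniform in $\{0,\dots,n\}$, so
\[
  \EE\bigl[(1-\lambda_i)^{K_i'}(1-\lambda_j)^{K_j'}\,\big|\,K_i,K_j\bigr]
  =\int_0^1\bigl(1-\lambda(u)\bigr)^{K_i+K_j}\,du .
\]
Thus the left and right members of \eqref{key} are the generating functions of
the pair when we sample from $\Gamma$ before and after the exchange,
respectively. The proofs of Proposition \ref{one} and of item 1) of Theorem
\ref{main} now apply with $\Gamma$ in place of $\Lambda$.
\end{proof}

\end{document}
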